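\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\def\a{\alpha}
\def\R{\mathbb{R}}
\def\d{\delta}
\def\t{\theta}
\def\f{\varphi}
\def\D{\Delta}
\def\Var{\operatorname{Var}}

\begin{document}

\title[Mixed norm embeddings]{A pointwise estimate of differences and mixed norm embeddings of Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kolyada's embedding of $W_p^1(\R^n)$ into Besov spaces with mixed Lorentz norms, in its full range of exponents. The proof rests on one elementary pointwise estimate. We also show that the embedding is false for $p=1$, $n=2$, the case left open by Kolyada.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is an estimate of differences of functions in the Sobolev space $W_p^1(\R^n)$, $1\le p<\infty$. This space consists of the functions that lie in $L^p(\R^n)$ together with their weak derivatives $D_1f,\dots,D_nf$.

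Write $\D_k(h)f(x)=f(x+he_k)-f(x)$, where $e_1,\dots,e_n$ is the standard basis, and let $\|\cdot\|_{q,p}$ be the norm of the Lorentz space $L^{q,p}$. If $p<q<\infty$, $s=1-n(1/p-1/q)>0$, and $(p,n)\ne(1,1)$, then
\begin{equation}\label{old}
\sum_{k=1}^n\left(\int_0^\infty h^{-sp}\|\D_k(h)f\|_{q,p}^p\frac{dh}h\right)^{1/p}\le c\sum_{k=1}^n\|D_kf\|_p .
\end{equation}
This goes back to Herz \cite{Herz} for $p>1$ (with the $L^q$-norm on the left) and to Kolyada \cite{K88} for $p=1$.

In \cite{K18}, Kolyada strengthened (\ref{old}) by means of mixed norms. Let $\widehat x_k$ stand for $x$ with the coordinate $x_k$ omitted. The norm of a function in $L^{q,p}[L^p]_k$ is the $L^{q,p}(\R^{n-1})$-norm, in $\widehat x_k$, of its $L^p(\R)$-norm in $x_k$. His result \cite[Theorem 1.3]{K18} reads as follows.

\begin{teo}\label{main}
Suppose that either $1<p<\infty$ and $n\ge2$, or $p=1$ and $n\ge3$. Let $q\in(p,\infty)$ be such that $\a=1-(n-1)(1/p-1/q)$ is positive. Then every $f\in W_p^1(\R^n)$ satisfies
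\begin{equation}\label{embed}
\sum_{k=1}^n\left(\int_0^\infty h^{-\a p}\|\D_k(h)f\|^p_{L^{q,p}[L^p]_k}\frac{dh}h\right)^{1/p}\le c\sum_{k=1}^n\|D_kf\|_p,
\end{equation}
where $c$ depends only on $n$, $p$, and $q$.
\end{teo}

The only earlier proof that we know is the one in \cite{K18}. There the Lorentz norm is split into two parts. For $p>1$, the harder part is treated through an estimate of the oscillation $\f_h^*(t)-\f_h^*(2t)$ of a rearrangement, followed by a cut-off of the integrals and an absorption argument. For $p=1$, the Sobolev inequality with the sharp Lorentz norm is quoted.

We derive Theorem \ref{main} from a single inequality,
\begin{equation}\label{key0}
\f_h(y)\le3\int_0^h\psi(y+tz)\,dt\qquad(y,z\in\R^{n-1},\ |z|\le1).
\end{equation}
Here $\f_h(y)$ and $\psi(y)$ are the $L^p$-norms of $\D_k(h)f$ and $|\nabla f|$ on the line $\widehat x_k=y$. The vector $z$ is at our disposal. For $p>1$ we average over $z$; for $p=1$ we take $z=0$ and $z=e_j$. Since $\f_h$ does not occur on the right of (\ref{key0}), there is nothing to absorb. No oscillation estimate is needed, and no embedding or interpolation theorem is used.

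Several ingredients are borrowed. The functions $\f_h$ and $\psi$, the bound $\f_h\le h\psi$, the comparison with a well-chosen parallel line, and the use of a majorant independent of $h$ for $p=1$ all occur in \cite[Sections 4 and 5]{K18}; for the comparison see also \cite[Theorem 3.1]{K14}. The two lemmas of Section 2 are of a classical type, and we prove both. The simplification comes from choosing the parallel line by means of $\psi$ alone, within distance $h$.

It is asked in \cite{K18} whether (\ref{embed}) extends to $p=1$, $n=2$, where $\a=1/q$. It does not, even with the weaker exterior norm of $L^q$.

\begin{teo}\label{fail}
For every $1<q<\infty$, the integral
$$
\int_0^\infty h^{-1/q}\|\D_1(h)f\|_{L^q[L^1]_1}\frac{dh}h
$$
is unbounded on the set of all $f\in C_0^\infty(\R^2)$ with $\|\nabla f\|_1\le1$.
\end{teo}

Section 2 contains the notation and the two lemmas. Theorem \ref{main} is proved in Section 3. Section 4 gives the proof of Theorem \ref{fail} and is not needed for Theorem \ref{main}.

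\section{Definitions and auxiliary results}

By $|E|$ we mean the Lebesgue measure of $E$ in the appropriate dimension, and by $g^*$ the nonincreasing rearrangement of a function $g$ on $\R^m$. Constants $c$ depend only on the dimension and the exponents. For $1\le p\le q<\infty$,
\begin{equation}\label{lorentz}
\|g\|_{q,p}^p=\int_0^\infty t^{p/q-1}g^*(t)^p\,dt
=q\int_0^\infty s^{p-1}|\{|g|>s\}|^{p/q}\,ds .
\end{equation}
The first equality is the definition, and the second follows from Fubini's theorem. In this range $\|\cdot\|_{q,p}$ is a Banach function norm \cite[Ch.~4, Theorem 4.3]{BS}, so Minkowski's integral inequality applies to it.

Let $B$ be the unit ball of $\R^m$, and put
$$
A_t\psi(y)=\frac1{|B|}\int_B\psi(y+tz)\,dz,\qquad t>0.
$$
The first lemma is an analogue of the Hardy--Littlewood inequality for integral means of analytic functions \cite{HL}. Its proof uses the truncation familiar from the Marcinkiewicz theorem (cf.\ Flett \cite{Flett}).

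\begin{lem}\label{means}
If $1<p<q<\infty$ and $0\le\psi\in L^p(\R^m)$, $m\ge1$, then
\begin{equation}\label{means1}
\int_0^\infty t^{m(1-p/q)}\|A_t\psi\|_{q,p}^p\frac{dt}t\le c\|\psi\|_p^p .
\end{equation}
\end{lem}

\begin{proof}
For $s>0$ put $\psi_s=\psi\chi_{\{\psi>s\}}$ and $a(s)=\|\psi_s\|_1/s$. We have
$$
A_t\psi\le s+A_t\psi_s,\qquad \|A_t\psi_s\|_1=s\,a(s),\qquad A_t\psi_s\le\frac{s\,a(s)}{|B|t^m}.
$$
Hence the set $\{A_t\psi>2s\}$ has measure at most $a(s)$, and it is empty unless $|B|t^m<a(s)$. By (\ref{lorentz}), the left-hand side of (\ref{means1}) is at most
$$
2^pq\int_0^\infty s^{p-1}a(s)^{p/q}\int_{|B|t^m<a(s)}t^{m(1-p/q)}\frac{dt}t\,ds
=c\int_0^\infty s^{p-1}a(s)\,ds .
$$
The last integral equals $\int_{\R^m}\psi(y)\int_0^{\psi(y)}s^{p-2}\,ds\,dy=\|\psi\|_p^p/(p-1)$.
\end{proof}

Now let $m\ge2$ and $m'=m/(m-1)$. The Loomis--Whitney inequality \cite{LW} states that, for measurable sets $E_1,\dots,E_m\subset\R^{m-1}$,
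\begin{equation}\label{LW}
|\{y\in\R^m:\ \widehat y_j\in E_j\ \text{for all }j\}|^{m-1}\le\prod_{j=1}^m|E_j| .
\end{equation}
The following consequence of it is due to Fournier \cite{Four}.

\begin{lem}\label{lines}
Let $0\le\psi\in L^1(\R^m)$, $m\ge2$. Put $g_j(\widehat y_j)=\int_\R\psi(y)\,dy_j$ and $g(y)=\min_jg_j(\widehat y_j)$. Then $\|g\|_{m',1}\le m'\|\psi\|_1$.
\end{lem}

\begin{proof}
By (\ref{LW}),
$$
|\{g>s\}|^{1/m'}\le\prod_{j=1}^m|\{g_j>s\}|^{1/m}\le\frac1m\sum_{j=1}^m|\{g_j>s\}| .
$$
Integrate over $s>0$, and use (\ref{lorentz}) and the equalities $\|g_j\|_1=\|\psi\|_1$.
\end{proof}

\section{The embedding of $W_p^1(\R^n)$}

By symmetry, it is enough to treat the term $k=1$ in (\ref{embed}). Put $m=n-1$, write the points of $\R^n$ as $(x,y)\in\R\times\R^m$, and let $f_y(x)=f(x,y)$. Define
$$
\f_h(y)=\|f_y(\cdot+h)-f_y\|_p,\qquad
\psi(y)=\left(\int_\R|\nabla f(x,y)|^p\,dx\right)^{1/p}.
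$$

\begin{lem}\label{key}
Let $f\in C_0^\infty(\R^n)$ and $1\le p<\infty$. For all $h>0$ and all $y,z\in\R^m$ with $|z|\le1$,
\begin{equation}\label{key1}
\f_h(y)\le3\int_0^h\psi(y+tz)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Call the integral $I$. Let $v$ be a point at which the continuous function $\psi$ attains its minimum on the segment $[y,y+hz]$. The fundamental theorem of calculus and Minkowski's inequality give
$$
\f_h(v)\le h\psi(v)\le I\qquad\text{and}\qquad\|f_y-f_v\|_p\le I .
$$
By the triangle inequality, $\f_h(y)\le\f_h(v)+2\|f_y-f_v\|_p\le3I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $0<\a<1$ and $\|\psi\|_p=\|\nabla f\|_p$. We must show that
\begin{equation}\label{goal}
J(f)=\left(\int_0^\infty h^{-\a p}\|\f_h\|_{q,p}^p\frac{dh}h\right)^{1/p}\le c\|\psi\|_p .
\end{equation}
We may assume that $f\in C_0^\infty(\R^n)$. Indeed, take $f^\nu\in C_0^\infty(\R^n)$ converging to $f$ in $W_p^1$. Along a subsequence, $f^\nu_y\to f_y$ in $L^p(\R)$ for almost all $y$. The corresponding functions $\f_h^\nu$ then tend to $\f_h$ almost everywhere, for each $h$. By (\ref{lorentz}) and Fatou's lemma, $J(f)\le\liminf J(f^\nu)$ along this subsequence.

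\smallskip
\emph{The case $p>1$, $m\ge1$.} Averaging (\ref{key1}) over $z\in B$, we get
$$
\f_h\le3h\int_0^1A_{\tau h}\psi\,d\tau .
$$
Minkowski's inequality and the substitution $t=\tau h$ yield
$$
\begin{aligned}
J(f)&\le3\int_0^1\left(\int_0^\infty h^{(1-\a)p}\|A_{\tau h}\psi\|_{q,p}^p\frac{dh}h\right)^{1/p}d\tau\\
&=3\int_0^1\tau^{\a-1}d\tau\left(\int_0^\infty t^{(1-\a)p}\|A_t\psi\|_{q,p}^p\frac{dt}t\right)^{1/p}.
\end{aligned}
$$
Since $\a>0$ and $(1-\a)p=m(1-p/q)$, Lemma \ref{means} gives (\ref{goal}).

\smallskip
\emph{The case $p=1$, $m\ge2$.} Take $z=0,e_1,\dots,e_m$ in (\ref{key1}). With $g$ as in Lemma \ref{lines}, we obtain $\f_h\le3\min(h\psi,g)$, and so $\f_h^*\le3\min(h\psi^*,g^*)$. We have $1/q-1=-(1-\a)/m$ and
$$
\int_0^\infty h^{-\a}\min(ha,b)\frac{dh}h=\frac{a^\a b^{1-\a}}{\a(1-\a)}\qquad(a,b\ge0).
$$
Integrating first in $h$ and then using H\"older's inequality, we find
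$$
\begin{aligned}
J(f)&\le3\int_0^\infty t^{1/q-1}\int_0^\infty h^{-\a}\min\big(h\psi^*(t),g^*(t)\big)\frac{dh}h\,dt\\
&=c\int_0^\infty\psi^*(t)^\a\big(t^{-1/m}g^*(t)\big)^{1-\a}dt
\le c\|\psi\|_1^\a\|g\|_{m',1}^{1-\a}.
\end{aligned}
$$
Now (\ref{goal}) follows from Lemma \ref{lines}.
\end{proof}

\section{Failure of the embedding for $W_1^1(\R^2)$}

We shall add small teeth to the boundary of a plane set. This increases the perimeter by at most $\t$, and the integral in Theorem \ref{fail} by a multiple of $\t^{1/q}$.

\begin{proof}[Proof of Theorem \ref{fail}]
Let $V=L^q[L^1]_1$, and denote the integral in the theorem by $K(f)$. By a step function we mean a function $u\ge0$ on $\R$ that vanishes outside $[0,1)$ and is constant on each member of a finite partition of $[0,1)$ into half-open intervals. Let $\Var u$ be its variation on $\R$, and let $\chi_u$ be the characteristic function of the set $\{(x,y):0<y<u(x)\}$. For $a\ge0$ put
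$$
M(a)=\sup\{K(\chi_u):\ \Var u\le a\}\in[0,\infty].
$$
We claim that, with $c_0=(\ln2)/4$,
\begin{equation}\label{gain}
M(a+\t)\ge M(a)+c_0\t^{1/q}\qquad(0<\t\le1).
\end{equation}

Fix $u$ with $\Var u\le a$. Let $I_1,\dots,I_L$ be its partition and $b_1,\dots,b_L$ its values. Given $\d>0$, choose positive integers $N_i$ so that the numbers $l_i=|I_i|/(2N_i)$ satisfy $l_1\le\d$ and $l_{i+1}\le l_i/2$. Cut $I_i$ into $2N_i$ half-open intervals of length $l_i$, and raise $u$ by $\t l_i$ on the first of them, on the third, and so on. The resulting step function $u_\d$ satisfies
$$
\Var u_\d\le a+\sum_i2N_i\t l_i=a+\t .
$$

Let $l_i/2<h<l_i$ and $b_i<y<b_i+\t l_i$. If $x$ lies in a raised subinterval of $I_i$, within distance $h$ of its right end, then $\chi_{u_\d}(x,y)=1$ and $\chi_{u_\d}(x+h,y)=0$. Such points $x$ form a set of measure $N_ih\ge|I_i|/4$. Therefore
$$
\|\D_1(h)\chi_{u_\d}\|_V\ge(\t h)^{1/q}|I_i|/4\qquad(l_i/2<h<l_i).
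$$
The intervals $(l_i/2,l_i)$ are disjoint and lie in $(0,\d)$, and $\sum_i|I_i|=1$. Hence
\begin{equation}\label{small}
\int_0^\d h^{-1/q}\|\D_1(h)\chi_{u_\d}\|_V\frac{dh}h\ge c_0\t^{1/q}.
\end{equation}

Next, the integral of $|\chi_{u_\d}-\chi_u|$ in $x$ is at most $1$, and it vanishes for all $y$ outside a set of measure at most $\sum_i\t l_i\le2\d$. Thus $\chi_{u_\d}\to\chi_u$ in $V$ as $\d\to0$, and by Fatou's lemma
\begin{equation}\label{large}
\liminf_{\d\to0}\int_\d^\infty h^{-1/q}\|\D_1(h)\chi_{u_\d}\|_V\frac{dh}h\ge K(\chi_u).
\end{equation}
Adding (\ref{small}) and (\ref{large}) and taking the supremum over $u$, we obtain (\ref{gain}).

Apply (\ref{gain}) $N$ times with $\t=1/N$. This gives $M(1)\ge c_0N^{1-1/q}$ for every $N$, so $M(1)=\infty$.

Finally, if $\Var u\le1$, then $D_1\chi_u$ and $D_2\chi_u$ are measures of total variation at most $1$ and $2$, respectively. The standard mollifications $f^\varepsilon\in C_0^\infty(\R^2)$ of $\chi_u$ therefore satisfy $\|\nabla f^\varepsilon\|_1\le3$. They converge to $\chi_u$ almost everywhere, so $\liminf_{\varepsilon\to0}K(f^\varepsilon)\ge K(\chi_u)$ by Fatou's lemma. Thus $K$ is unbounded on the functions $f^\varepsilon/3$.
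\end{proof}

\end{document}
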